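\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\title{Irreducible nilpotent subspaces of orthogonal and symplectic Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Rem}{Remark}[section]
\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\O{{\mathcal O}}
\def\g{{\mathfrak g}}
\def\n{{\mathfrak n}}
\def\e{\varepsilon}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}
\maketitle

\begin{abstract}
Let $\g$ be a simple complex Lie algebra of rank $r\ge2$ with $N$ positive roots. A linear subspace of its nilpotent cone is called {\em irreducible} if it lies in no proper parabolic subalgebra. We construct such a subspace of dimension $N-2r+3$ for every $\g$. We prove that this dimension is the largest possible for $\mathfrak{sp}_{2r}$ and $\mathfrak{so}_{2r+1}$, where it equals $(r-1)^2+2$, and that for $\mathfrak{so}_{2r}$ it can be exceeded by at most $2$.
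\end{abstract}

\section{Introduction}

Let $\g$ be a simple complex Lie algebra of rank $r\geq 2$ with $N$ positive roots. A linear subspace $V\subset\g$ is {\em nilpotent} if all its elements are. Three facts about such subspaces are well known:

(i) $\dim V\le N$ (\cite{Ge} for $\mathfrak{sl}_n$, \cite{MR} in general);

(ii) equality holds only for nilradicals of Borel subalgebras (\cite{Ge}, \cite{DKK});

(iii) Engel's theorem fails for subspaces: $V$ need not lie in any proper parabolic subalgebra.

If $V$ lies in no proper parabolic subalgebra, we call it {\em irreducible}. Every nilpotent subspace lies in a parabolic subalgebra in whose Levi quotient it has irreducible image, so the irreducible subspaces are what stands between an arbitrary nilpotent subspace and a triangular one. How large can they be?

For matrices, the study of irreducible nilpotent spaces goes back to Mathes, Omladi\v c and Radjavi \cite{MOR}; see also \cite{Fa} and \cite{QG}. For orthogonal and symplectic Lie algebras, (i) and (ii) have been extended to other fields in \cite{SP2}, but we know of no upper bound for irreducible subspaces beyond the bound $N-1$ given by (ii). We call $\delta(V)=N-\dim V$ the {\em defect} of $V$, and denote by $\delta(\g)$ the least defect of an irreducible nilpotent subspace.

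We first show, by a uniform construction, that $\delta(\g)\le 2r-3$ in all types (Proposition \ref{ex}). Our main result (Theorem \ref{main}) is that
$$\delta(\mathfrak{sp}_{2r})=\delta(\mathfrak{so}_{2r+1})=2r-3.$$
A sharp stability version of (ii) for these two series follows (Corollary \ref{stab}). For $\mathfrak{so}_{2r}$, $r\ge4$, we fall short of the exact value and obtain $2r-5\le\delta(\mathfrak{so}_{2r})\le2r-3$.

The proof evaluates $V$ along a general isotropic flag, and shows that each intermediate step of the flag contributes at least $2$ to the defect, on average. The use of the spaces $Vx$ together with Flanders' lemma \cite{Fl} is borrowed from de Seguins Pazzis \cite{SP1}, and induction on isotropic vectors appears in \cite{SP2}. We also use the degeneration argument of \cite{DKK}.

\section{Examples}

\begin{Prop}\label{ex}
Every simple Lie algebra of rank $r\ge2$ contains an irreducible nilpotent subspace of defect $2r-3$.
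\end{Prop}
\begin{proof}
Fix a Borel subalgebra $\mathfrak b$ with nilradical $\n$, and root vectors $e_\gamma$. The sum of the simple coroots is a short coroot $\beta^\vee$. Thus $\beta$ is long, and $\gamma(\beta^\vee)\in\{0,\pm1\}$ for all roots $\gamma\ne\pm\beta$. Let $I$ be the set of positive roots $\gamma$ with $s_\beta\gamma<0$. The other positive roots are permuted by $s_\beta$, so
$$2r=\sum_{\gamma>0}\gamma(\beta^\vee)=\sum_{\gamma\in I}\gamma(\beta^\vee)=|I|+1.$$
Hence $\mathfrak m=\bigoplus_{\gamma>0,\,\gamma\notin I}\C e_\gamma$ has dimension $N-2r+1$. It is stable under the group $SL_2$ attached to $\beta$.

Let $\Pi\neq\emptyset$ be the set of simple roots in $I$. These are the simple roots $\alpha$ with $\alpha(\beta^\vee)=1$. The vectors $v=\sum_{\alpha\in\Pi}e_\alpha$ and $v'=[e_{-\beta},v]$ span a standard $SL_2$-module. So every element of
$$V=\mathfrak m\oplus\C v\oplus\C v'$$
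is $SL_2$-conjugate to an element of $\mathfrak m\oplus\C v\subset\n$, and $V$ is nilpotent of defect $2r-3$.

Since $V$ contains a regular element of $\n$, any parabolic subalgebra containing $V$ contains $\mathfrak b$, hence also $e_{\alpha-\beta}$ for all $\alpha\in\Pi$. It remains to see that every simple root occurs in some $\beta-\alpha$. This is clear if $|\Pi|\ge2$. If $\Pi=\{\alpha\}$, then $\beta(\beta^\vee)=2$ shows that $\alpha$ has coefficient at least $2$ in $\beta$.
\end{proof}

\section{General isotropic flags}

Let $E$ be a vector space of dimension $m$ with a non-degenerate form $\la\ ,\ \ra$, which is alternating ($\e=0$) or symmetric ($\e=1$). Let $\g$ be its Lie algebra. We identify $A\in\g$ with the form $\la Ax,y\ra$, which is symmetric if $\e=0$ and alternating if $\e=1$. The cone $Q$ of isotropic vectors has dimension $m-\e$. For $0\ne y\in Q$ we have $\g y=E$ if $\e=0$, and $\g y=y^\perp$ if $\e=1$.

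Put $l=\lfloor(m-\e)/2\rfloor$, and {\em assume that $l\ge3$}. For $i\le l$, let $X_i$ be the variety of isotropic subspaces of dimension $i$. The stabiliser of an isotropic flag $F_1\subset\dots\subset F_l$ is a Borel subalgebra, and
$$N=n_1+\dots+n_l,\qquad n_i=m+1-\e-2i.$$
We will use the following standard facts.

(G1) If $F\in X_i$ and $i<l$, then $Q\cap F^\perp$ is irreducible and spans $F^\perp$.

(G2) Let $Z\subset Q$ be an irreducible closed cone and let $H\in X_i$ be general. If $\dim Z+i\le\dim Q$, then $H\cap Z=0$. Otherwise $\P(H)$ meets any given dense open subset of $\P(Z)$, and it does so in $2^{-\e}\deg Z$ distinct points when $\dim Z+i=\dim Q+1$. This follows from Kleiman's transversality theorem \cite{Kl}, since the cohomology of a smooth quadric is generated by the hyperplane class below the middle degree.

(G3) A rational map on the variety of flags $G\subset H$ in $X_i\times X_{i+1}$ which depends only on $G$, and also only on $H$, is constant. Indeed, the two stabilisers generate the group.

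(G4) If any two members of a family of $k$-dimensional subspaces meet in dimension at least $k-1$, then all contain a common subspace of dimension $k-1$, or all lie in a common subspace of dimension $k+1$.

For subspaces $U\subset\g$ and $F\subset E$, we write $U_F=\{A\in U\mid AF=0\}$. The image of $U$ in ${\rm Hom}(F,E)$ is denoted by $U|_F$, and the span of the vectors $Ax$ with $A\in U$, $x\in F$ by $UF$.

Now let $V\subset\g$ be nilpotent. Its elements have no eigenvalue $1$, so
\begin{equation}\label{triv}
y\notin Vy\quad\text{for all } y\ne0.
\end{equation}
For a general isotropic flag $0=F_0\subset\dots\subset F_l$, we put
$$d_i=\dim V_{F_{i-1}}F_i=\dim V_{F_{i-1}}-\dim V_{F_i},\qquad c_i=n_i-d_i.$$

\begin{Lem}\label{basic}
We have $\delta(V)=c_1+\dots+c_l$ and $V_{F_{i-1}}F_i\cap F_i=0$. Moreover $c_i\ge0$.
\end{Lem}
\begin{proof}
We first recall from \cite{DKK} why a nilpotent subspace of a reductive Lie algebra meets a general Borel subalgebra trivially. The closure of its orbit in the Grassmannian contains a Borel-fixed point. This is a nilpotent subspace, so it is a sum of positive root spaces. It meets the opposite Borel subalgebra trivially, which is an open condition.

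In particular $V_{F_l}=0$, which gives the first claim. The elements of $V$ preserving $F_i$ induce a nilpotent subspace of $\mathfrak{gl}(F_i)$. By the same fact, no non-zero element of it kills a general hyperplane. This gives the second claim. The third follows, since $V_{F_{i-1}}F_i$ and $F_i$ lie in $F_{i-1+\e}^\perp$.
\end{proof}

\begin{Lem}\label{fl}
Let $1\le i<l$ and let $F\subset F+\C x\subset F+\C x+\C y$ be a general isotropic flag with $\dim F=i-1$. Put $W=V_F$. Then $W_xy\subset Wx\cap Wy\cap x^\perp$. If $d_i>0$, then $Wy\not\subset x^\perp$, and so $d_{i+1}\le d_i-1$, that is, $c_{i+1}\ge c_i-1$.
\end{Lem}
\begin{proof}
The rank of the map $A\mapsto A(x+sy)$ on $W$ is constant near $s=0$. So any $A\in W_x$ extends to a family $A(s)\in W$ with $A(s)(x+sy)=0$, and $Ay=-A'(0)x\in Wx$. The other inclusions are clear. If $Wy\subset x^\perp$ for general $x$, then $Wy\subset F+\C y$ by (G1), so $Wy=0$ by Lemma \ref{basic}.
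\end{proof}

\begin{Lem}\label{rig}
Let $i\le l-2$ and let $G\mapsto K_G$ be a rational map from $X_i$ to a Grassmannian of $E$, with $G\subset K_G$. Suppose that for general $G\subset H\in X_{i+1}$, the space $K_G+H$ depends only on $H$ and does not contain $H^\perp$. Then $K_G=K\oplus G$ for a fixed subspace $K$.
\end{Lem}
\begin{proof}
We use induction on $i$, the case $i=0$ being trivial. Note that $G^\perp\not\subset K_G$, so $H\not\subset K_G$ by (G1). Take a general flag $F\subset L$ in $X_{i-1}\times X_{i+2}$. If $G,G'\in X_i$ are general between $F$ and $L$, and $H=G+G'$, then $K_G$ and $K_{G'}$ are distinct hyperplanes in $K_G+H$. Apply (G4). If all these subspaces lay in $K_G+H$, then so would $L$. Varying $L$, we would get $H^\perp\subset K_G+H$.

Thus $K_G\cap K_{G'}$ depends only on $(F,L)$. In particular it depends only on $(F,H)$. By (G3) applied to $F^\perp/F$, it depends only on $F$. Call it $K_F$. Then $F\subset K_F$, and $K_F+G=K_G$ because $G\not\subset K_{G'}$. The induction hypothesis applies to $F\mapsto K_F$.
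\end{proof}

Let $2\le t\le l-1$ and let $K\subset E$ have dimension $t+1$. Put $J=K^\perp$. The space $\g_K$ consists of the elements of $\g$ with image in $J$, or equivalently of all symmetric (resp.\ alternating) forms on $E/K$. By (G2), a general $H\in X_i$ with $i\le t+1$ meets $K$ trivially. For such $H$ and $0\neq y\in H$, we therefore have
\begin{equation}\label{dim}
\g_Ky=J\cap\g y,\qquad \dim\g_K|_H=\sum_{k=1}^i\bigl(n_k-(t+1-k)\bigr).
\end{equation}
We say that $V$ is {\em full at level $t$} if there is such a $K$ with $\g_K|_H\subset V|_H$ for general $H\in X_t$.

\begin{Prop}\label{desc}
If $3\le t\le l-1$, $c_{t-1}\ge2$ and $c_t\le1$, then $V$ is full at level $t$.
\end{Prop}
\begin{proof}
We have $d_t\ge n_t-1\ge2$, so Lemma \ref{fl} gives $c_t=1$ and $d_t=d_{t-1}-1$. Use the notation of that lemma with $i=t-1$, and put $G=F+\C x$, $G'=F+\C y$ and $H=G+G'$. Comparing dimensions, we get $W_xy=Wy\cap x^\perp$. Let $J_G=V_GG^\perp$ and $K_G=J_G^\perp\supset G$.

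If $\e=0$, then $Wx\not\subset x^\perp$, since otherwise polarisation would give $Wy\subset x^\perp$. Hence $W_xy=Wx\cap x^\perp$. This is independent of $y$, so it equals $J_G$. Thus $J_G\cap H^\perp=Wy\cap H^\perp=J_{G'}\cap H^\perp$.

If $\e=1$, then $W_xy=Wx\cap y^\perp$. These non-zero hyperplanes of $Wx$ vary with $y$, since $Wx\cap G=0$. Hence $J_G=Wx$, and $J_G\cap H^\perp=W_xy=J_{G'}\cap H^\perp$.

In both cases $J_G\cap H^\perp$ depends only on $H$. It is a non-zero subspace of $V_GH$, so it is not contained in $H$. By Lemma \ref{rig}, $J_G=J\cap G^\perp$, where $J=K^\perp$ and $\dim K=m-\e-d_t-(t-1)=t+1$.

For every general hyperplane $G\subset H$ we now have $V_GH\supset J\cap H^\perp$. So $V|_H$ contains ${\rm Hom}(H,J\cap H^\perp)$. This is the kernel of the map from $\g_K|_H$ to the symmetric (resp.\ alternating) forms on $H$. If $\e=0$, then $V_G|_H$ lies in $\g_K|_H$ and maps onto $S^2(H/G)^*$. If $\e=1$, then $V_F|_H$ lies in $\g_K|_H$ and maps onto $\Lambda^2(H/F)^*$. As $G$ or $F$ varies, these lines span $S^2H^*$ or $\Lambda^2H^*$.
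\end{proof}

\section{Full spaces}

In this section and the next, we assume that the nilpotent space $V$ {\em leaves no non-zero proper subspace of $E$ invariant}. We need a classical remark. Suppose that an irreducible cone $S$ of dimension $p$ is the closure of the union of an irreducible family of linear spaces of dimension $p-1$. If $S$ is not linear, then the family has dimension one. Otherwise infinitely many members would pass through a general point $y$, and their union would be dense in $T_yS$.

\begin{Prop}\label{key}
Suppose that $V$ is full at level $t$. Then

(i) $c_1+\dots+c_t\ge\binom{t+1}{2}-2$;

(ii) $c_{t+1}\ge1$, and $c_{t+1}\ge2$ if $t\le l-2$.
\end{Prop}
\begin{proof}
Let $j=\dim J=m-t-1$ and let $\pi:E\to E/J$ be the projection. For $y\in E$ and $B\in V$, put
$$e_y(B)=\pi By,\qquad J_B=(1-B)^{-1}J.$$

{\em Step 1: the isotropic vectors of the spaces $J_B$.} If $0\ne y\in J_B\cap Q$, then $y-By$ lies in $J\cap\g y$, but not in $Vy$, by (\ref{triv}). Hence
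\begin{equation}\label{bad}
J\cap\g y\not\subset Vy\quad\text{for } 0\ne y\in J_B\cap Q.
\end{equation}
By fullness and (\ref{dim}), a general $H\in X_t$ contains no such $y$.

Consider the irreducible components of $\{(B,y)\in V\times Q\mid y\in J_B\}$ which dominate $V$. There are at most two. Let $Z_a$ be the closures of their images in $Q$. By (G2), $\dim Z_a\le j+1-\e$. On the other hand $\dim(J_B\cap Q)\ge j-\e$, and the set ${\mathcal H}_y=\{B\mid y\in J_B\}$ is either empty or an affine subspace of codimension ${\rm rk}\,e_y$. It follows that ${\rm rk}\,e_y\le1$ on $Z_a$.

If this rank is $0$, then $Z_a\subset J$. Otherwise we call $Z_a$ {\em moving}. Then $\dim Z_a=j+1-\e$, and $Z_a\not\subset J$ because $2j>m$ if $\e=1$. For general $y$ in a moving $Z_a$ we have $e_y(B)=\beta_y(B)\pi y$ with $0\ne\beta_y\in V^*$, and ${\mathcal H}_y=\{\beta_y=1\}$.

Let $\gamma\ge1$ be the dimension of the image of the map $B\mapsto J_B$. Its fibre over a point $Y$ of the image is a coset of $\{B\in V\mid BY\subset J\}$, and has codimension at most $\gamma$. We distinguish two cases.

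{\em Case A: $J_B\cap Q$ spans $J_B$ for general $B$.} If $B$ is general and $y$ is general in a moving $Z_a$, then $y\in J_{B/\beta_y(B)}$. So $\sum_kB^kJ$ contains every $Z_a$, and is therefore the span of all the spaces $J_{B'}$. This span is thus $V$-invariant. Hence the $Z_a$ together span $E$, and at least one is moving.

Let $Y=J_B$ with $B$ general. If ${\rm rk}\,e_y\le1$ on $Y$, then the closure of $\bigcup_BJ_B$ has dimension $j+1$. It is not linear, so $\gamma=1$. Otherwise $\e=1$, and the quadratic form $q(y)=\la y,y\ra$ has rank at least $2$ on $Y$. The $2\times2$ minors of $e_y$ vanish where $q$ does, so on $Y$ the map $\Lambda^2e_y$ is $q(y)$ times a non-zero constant map. Thus $\ker e_y$ is the same for all general $y\in Y$. The rank of $e_y$ is $2$: a map of rank at least $3$ is determined up to sign by its exterior square, and then $q$ would be a square. So $\gamma=2$.

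{\em Case B: $J_B\cap Q$ does not span $J_B$.} Then $\e=1$ and the form has rank at most $1$ on $J_B$. This rank is at least $m-2t-2\ge1$. Hence $J_B\cap Q=J_B^\perp$, of dimension $j-1$. There is a single $Z_a$, and it has dimension $j$ since $\gamma\geq1$. It is not linear, as $2j>m$. So $\gamma=1$.

{\em Step 2: $V_K$ has codimension at most $2$ in $V$.} If $\gamma=1$, the fibres of $B\mapsto J_B$ are disjoint affine hyperplanes, so they have a common direction $V'$. Take $B_0\notin V'$. The span of all the $J_B$ is the span of the $J_{sB_0}$, which is $\sum_kB_0^kJ$. It is stable under $B_0$, and $V'$ maps it into $J$. So it is $E$, and $V'\subset V_K$.

Let $\gamma=2$, so that we are in Case A. For general $y$ in a moving $Z_a$, the hyperplane ${\mathcal H}_y$ is a union of fibres, which have codimension one in it. They therefore have a common direction $V(y)$. Suppose that for some $a$ the $\beta_y$ are not all proportional. Then two general ${\mathcal H}_y$ meet, so $V(y)$ is independent of $y$. It maps all the $J_B$ into $J$, so it lies in $V_K$. In the remaining case, each moving $Z_a$ gives a single linear form up to scalar. The common kernel of these forms maps every $Z_a$ into $J$, so it lies in $V_K$.

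Now $d_1+\dots+d_t=\dim V|_H\le\dim\g_K|_H+2$, and (\ref{dim}) gives (i).

{\em Step 3: the next level.} We claim that $V/V_K\subset{\rm Hom}(E,E/J)$ restricts injectively to a general isotropic plane. For general $x\in Q$, at most a line in $V/V_K$ kills $x$. If the claim were false, this line would kill $x^\perp$, so it would be spanned by a map $\la x,\cdot\,\ra u_x$. Three such maps with independent $x$ are independent, which contradicts Step 2.

Let $H\subset L$ be general in $X_t\times X_{t+1}$. By the claim, $V_H\subset V_K$ and $V_K|_H=\g_K|_H$. By (\ref{dim}), $c_{t+1}$ is therefore the codimension of $V_K|_L$ in $\g_K|_L$. In both cases of Step 1, some $Z=Z_a$ has dimension $j+1-\e$. By (G2), $L$ contains a vector $z$ satisfying (\ref{bad}), so $c_{t+1}\ge1$.

Suppose that $t\le l-2$. If $\e=1$, the form has rank at least $3$ on $J_B$. So in either case $Z$ is the only $Z_a$, and it spans $E$. As it has codimension $t+\e$ in $E$, its degree is greater than $2^\e$. By (G2), $\P(L)$ meets $\P(Z)$ in at least two points $z_1,z_2$.

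For general $z\in Z$, (\ref{bad}) gives a vector $\psi(z)$, depending rationally on $z$, such that $A\mapsto\la Az,\psi(z)\ra$ vanishes on $V_K$ but not on $\g_K$. This linear form is the product of $z$ and $\psi(z)$ in $S^2(E/K)$ or $\Lambda^2(E/K)$. If the forms attached to $z_1$ and $z_2$ were proportional, then $z_2$ would lie in
$$R=K+\C z_1+\C\psi(z_1).$$
Since $z_1\notin J$, the space $(R\cap z_1^\perp)/\C z_1$ has dimension at most $t+1$. By (G2) in $z_1^\perp/\C z_1$, a general $L$ through $z_1$ meets $R$ only in $\C z_1$. This applies to our pair $(z_1,L)$, because the variety of such pairs is irreducible and generically finite over $X_{t+1}$. The two forms are thus independent, and $c_{t+1}\ge2$.
\end{proof}

\section{The first two steps}

Proposition \ref{desc} says nothing about $c_2$. We control it by restricting the evaluation map to an isotropic line.

\begin{Prop}\label{first}
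If $c_2\le1$, then either $\delta(V)\ge2l-3$, or $c_1=c_2=1$ and $V$ is full at level $2$.
\end{Prop}
\begin{proof}
Note that $d_2\ge2$. For general $x\in Q$ put $\Phi(x)=(Vx)^\perp$. This space has dimension $1+\e+c_1$, and contains $x$ if $\e=1$. By (\ref{triv}), $\Phi(x)\not\subset x^\perp$. No non-zero vector lies in all the $\Phi(x)$, since it would be killed by $V$.

Let $H=\C x+\C y\in X_2$ be general. By Lemmas \ref{basic} and \ref{fl},
\begin{equation}\label{not}
H^\perp\not\subset\Phi(x)+\Phi(y).
\end{equation}
Evaluation gives an exact sequence on $\P(H)$,
$$0\to\bigoplus_a\O(-k_a)\to V\otimes\O\to E\otimes\O(1)\to{\mathcal C}\to0.$$
The kernel has rank $\dim V-d_1$ and its space of sections is $V_H$, so exactly $d_2$ of the integers $k_a\geq0$ are positive. Let ${\mathcal P}\subset E\otimes\O$ be the subbundle with general fibre $\Phi(x)$, and let $-\eta-\e$ be its degree. Let $\tau$ be the length of the torsion of $\mathcal C$. Modulo torsion, $\mathcal C$ is ${\mathcal P}^*(1)$, so taking degrees gives $\eta+\e+\tau=d_1-\sum k_a$.

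If $\e=0$, then some $k_a$ is at least $2$. Otherwise each $A\in V_x$ would satisfy $(A+sA')(x+sy)=0$ for some $A'\in V$, whence $\la Ay,y\ra=-\la A'x,y\ra=0$. By polarisation $V_xx^\perp\subset\C x$, contrary to Lemma \ref{basic}. So in both cases
\begin{equation}\label{bud}
\eta+\tau\le d_1-d_2-1=1+c_2-c_1.
\end{equation}

We claim that $\dim(\Phi(x)+\Phi(y))\ge\dim\Phi(x)+1+\e$. If this fails and $\e=0$, then $\Phi$ is constant by (G3). If it fails and $\e=1$, then $\Phi(x)+H=\Phi(x)+\Phi(y)=\Phi(y)+H$, and Lemma \ref{rig} gives $\Phi(x)=K\oplus\C x$ with $K\ne0$. Both conclusions are impossible. The fibres of $\mathcal P$ span at most $\dim\Phi(x)+\eta+\e$ dimensions, so $\eta\ge1$. By (\ref{bud}), $c_1\le1$.

{\em Case 1: $c_1=1$.} Then $c_2=1$ and $\eta=1$. By the claim, ${\mathcal P}\simeq\O\oplus\O(-1)^{1+\e}$, and the trivial summand is the line $\Phi(x)\cap\Phi(y)$. Both this line and $\Phi(x)+\Phi(y)$ depend only on $H$. We show that there is a fixed space $K$ of dimension $3$ with $\dim(K\cap\Phi(x))=2$.

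If $\e=0$, apply (G4) to the planes $\Phi(x)$, where $x$ varies in a general $L\in X_3$. Either $\Phi(x)\cap\Phi(y)$ or $\Phi(x)+\Phi(y)$ depends only on $L$, and is then constant by (G3). The first is impossible, and the second gives $K$.

If $\e=1$, fix $x$. The derivative of $\Phi$ at $x$ gives linear maps
$$M_k:x^\perp/\C x\to E/\Phi(x),$$
depending linearly on $k\in\Phi(x)$. The map $M_x$ is the projection, of rank $m-3\ge4$. If $k(y)$ spans $\Phi(x)\cap\Phi(y)$, then $M_{k(y)}y=0$. Here $y$ varies in the isotropic cone of $x^\perp/\C x$, which has dimension $m-3$. Let $\Gamma\subset\P(\Phi(x))=\P^2$ be the closure of the set of points $k(y)$.

If $\Gamma$ were a point, then $\Phi(x)\cap\Phi(y)$ would be constant by (G3). If $\Gamma=\P^2$, every $M_k$ would have a kernel of dimension at least $m-5$, hence rank at most $3$. So $\Gamma$ is a curve. For general $k\in\Gamma$, the kernel of $M_k$ contains a cone of isotropic vectors of dimension $m-4$. Since $x^\perp/\C x$ has no isotropic subspace of that dimension, ${\rm rk}\,M_k\le1$ on $\Gamma$.

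As ${\rm rk}\,M_x\ge4$, the curve $\Gamma$ is a line missing $x$. The maps $M_k$ with $k\in\Gamma$ form a linear space of maps of rank at most one, whose kernels cover the isotropic cone. So their images lie in a single line $K_x/\Phi(x)$. The splitting type of $\mathcal P$ shows that $(\Phi(x)+\Phi(y))/\Phi(x)$ is spanned by the vectors $M_ky$. Hence $\Phi(x)+\Phi(y)=K_x+H$. By (\ref{not}) and Lemma \ref{rig}, $K_x=K\oplus\C x$, and $K$ is as required.

For either value of $\e$, the maps $e_x:V\to E/K^\perp$ have rank at most one for $x\in Q$. Their $2\times 2$ minors are quadratic forms of rank at most $4$, so they vanish identically. Thus the non-zero $e_x$ have a common image or a common kernel. A common image would give $VE\ne E$. So $V_K$ is a hyperplane in $V$, and
$$\dim V_K|_H\ge n_1+n_2-3=\dim\g_K|_H.$$
Hence $V$ is full at level $2$.

{\em Case 2: $c_1=0$.} The Picard group of $\P(Q)$ is generated by $\O(1)$, and line bundles on it have no $H^1$. So there is a homogeneous polynomial map $\psi:E\to E$ of degree $\eta$ such that, outside a subset of codimension $2$ in $Q$, the rational map $\Phi$ is given by the span of $\psi(x)$ and $\e x$. The polynomial $q(x)=\la\psi(x),x\ra$ is non-zero on $Q$. At each zero $z$ of $q$ on $\P(H)$ we have $z\in{\mathcal P}_z^\perp\setminus Vz$, so $\mathcal C$ has torsion there.

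By (\ref{bud}), $\eta=1$ and $q$ has a single zero on $\P(H)$. So $\psi$ is a linear map $T$, and by (G2), $q$ is the square of a linear form on $Q$. Adding a scalar to $T$ if $\e=1$, we may assume that
$$\la Tx,x\ra=\lambda(x)^2\quad\text{for all } x\in E,\qquad 0\ne\lambda\in E^*.$$

Suppose for a moment that $\la Tx,Ax\ra=0$ for all $x\in E$ and $A\in V$, as is the case when $\e=0$. Then $T$ is invertible. Indeed, $\la Tx,y\ra$ is the sum of $\lambda(x)\lambda(y)$ and an alternating form $\sigma$, so its left and right kernels both equal $\ker\lambda\cap\ker\sigma$. The identity $\la Tx,Ay\ra=-\la Ty,Ax\ra$ shows that this kernel is $V$-invariant.

Let $\e=0$. Each $A\in V$ is a symmetric form for which $T$ is skew-adjoint, hence so is $T^3$. Thus $T^3x\in\Phi(x)=\C Tx$ for general $x$, so $T^2$ is a non-zero scalar. Then $E$ is spanned by eigenvectors of $T$, and $\lambda$ vanishes on each of them. This is a contradiction.

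Let $\e=1$. Write $\lambda=\la v,\cdot\,\ra$ and $P=\lambda(\cdot)v$, so that $T+T^*=2P$. Since $\la Tx,Ax\ra$ vanishes on $Q$, there is $\mu\in V^*$ with
$$T^*A-AT=2\mu(A)\quad\text{for all } A\in V.$$
If $\mu(A)=0$, then $T$ is self-adjoint for the alternating form $A$, so $\la Ax,T^kx\ra=0$ for all $k$. For general $x\in Q$, the space $(\ker\mu)x$ has dimension at least $m-3$. Hence the minimal polynomial of $T$ has degree at most $3$, and at most $2$ if $\mu=0$.

Suppose that $\mu(A)=1$ for some $A\in V$. Then
$$T^{*2}A-AT^2=4P,\qquad T^{*3}A-AT^3=4T^*P+2T^2.$$
Writing $T^3=aT^2+bT+c$, we obtain $T^2-b=2(a-T^*)P$. If this operator is non-zero, its kernel is $\ker\lambda$. It commutes with $T$, so $v$ is an eigenvector of $T^*$. In any case, $T^2-b=\kappa P$ for a scalar $\kappa$. Then $4P=\kappa[P,A]$, which is impossible because $A$ is nilpotent.

So $\mu=0$, the map $T$ is invertible, and $T^2=aT+b$ for some $a,b$. The operator $a(T-T^*)=T^2-T^{*2}=2TP-2PT^*$ has rank at most $2$, while $T-T^*=2T-2P$ has rank at least $m-1$. Hence $a=0$, and after rescaling $T^2=1$. Let $E_\pm$ be the eigenspaces of $T^*$. Under the identification $\g=\Lambda^2E$, the relation $T^*A=AT$ says that
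$$V\subset\Lambda^2E_+\oplus\Lambda^2E_-.$$

From $T+T^*=2P$ we see that the form equals $\pm\lambda^2$ on $E_\pm$, and that $\lambda$ vanishes on $E_+$ or on $E_-$. So one of these spaces is isotropic of dimension $r=\lfloor m/2\rfloor$, and the pairing between them has rank $r$. The space $\Lambda^2E_+\oplus\Lambda^2E_-$ therefore has dimension $N$, and the trace form has rank $2\binom r2$ on it. Since $V$ is totally isotropic for the trace form, $\delta(V)\ge\binom r2\ge2r-3\ge2l-3$.
\end{proof}

\section{The least defect}

Recall that a subspace of $\g$ lies in a proper parabolic subalgebra if and only if it preserves a non-zero isotropic subspace of $E$.

\begin{Prop}\label{bound}
If $l\ge3$ and $V\subset\g$ is an irreducible nilpotent subspace, then $\delta(V)\ge2l-3$.
\end{Prop}
\begin{proof}
Suppose first that $V$ leaves no non-zero proper subspace of $E$ invariant, and that $\delta(V)<2l-3$. Call $t\in\{2,\dots,l-1\}$ a {\em descent} if $c_t\le1$ and either $t=2$ or $c_{t-1}\ge2$. By Propositions \ref{desc} and \ref{first}, $V$ is full at every descent. Let $t$ be the last descent, or let $t=1$ if there is none. Then
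$$c_1+\dots+c_t\ge2(t-1).$$
This follows from Lemma \ref{basic} if $t=1$, from Proposition \ref{first} if $t=2$, and from Proposition \ref{key} (i) if $t\ge3$.

By Proposition \ref{key} (ii) and the choice of $t$, we have $c_k\ge2$ for $t<k\le l-1$. Finally $c_l\ge1$. For $t=l-1$ this is Proposition \ref{key} (ii). For $t<l-1$ it follows from Lemma \ref{fl} if $d_{l-1}>0$, and $c_l=n_l$ if $d_{l-1}=0$. Summing, we get $\delta(V)\ge2l-3$, a contradiction.

Now let $E_1$ be a non-zero proper invariant subspace. Then $E_1\cap E_1^\perp$ is invariant and isotropic, so $E=E_1\oplus E_1^\perp$. We may assume that $a=\dim E_1\le m/2$. The Lie algebra preserving this decomposition has $N-\lfloor a(m-a)/2\rfloor$ positive roots, and this number bounds $\dim V$. If $a\ge2$, we get $\delta(V)\ge m-2\ge2l-3$.

If $a=1$, then $V$ is an irreducible nilpotent subspace of $\mathfrak{so}_{m-1}$, of some defect $\delta'\ge0$, and $\delta(V)=l+\delta'$. This suffices for $m=7$. For $m\ge8$, induction on $m$ gives $\delta(V)\ge l+2l-5\ge2l-3$.
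\end{proof}

We have $l=r$ in types $B_r$ and $C_r$, and $l=r-1$ in type $D_r$. In rank $2$, the inequality $\delta(\g)\ge1$ is fact (ii) of the introduction. Together with Proposition \ref{ex}, this proves

\begin{Thm}\label{main}
Let $r\ge2$. The largest dimension of an irreducible nilpotent subspace of $\mathfrak{sp}_{2r}$, or of $\mathfrak{so}_{2r+1}$, is $(r-1)^2+2$. For $\mathfrak{so}_{2r}$ with $r\ge4$, it lies between $r^2-3r+3$ and $r^2-3r+5$.
\end{Thm}

\begin{Cor}\label{stab}
A nilpotent subspace of $\mathfrak{sp}_{2r}$ or $\mathfrak{so}_{2r+1}$ of defect $\delta$ preserves an isotropic subspace of dimension at least $r-(\delta+3)/2$. This bound is sharp for every odd $\delta$ with $1\le\delta\le2r-3$.
\end{Cor}
\begin{proof}
Let $F$ be a maximal invariant isotropic subspace and let $s=r-\dim F$. The space induced on $F^\perp/F$ preserves no non-zero isotropic subspace. Its defect is at most $\delta$, by Gerstenhaber's bound for $\mathfrak{gl}(F)$. Hence $2s-3\le\delta$.

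For sharpness, let $\delta=2s-3$ and let $F$ be isotropic of dimension $r-s$. Take the sum of the space of Proposition \ref{ex} for $F^\perp/F$ and the nilradical of the stabiliser of a complete flag in $F$. It has defect $\delta$ and contains a regular nilpotent element, so its invariant isotropic subspaces form a chain. The largest is $F$.
\end{proof}

\begin{Rem}\upshape
Proposition \ref{ex} and fact (ii) also give $\delta(\g)=2r-3=1$ in type $G_2$. In type $D_r$, our argument stops at the step of the flag corresponding to the fork of the Dynkin diagram, and leaves three possible values. Is $\delta(\g)=2r-3$ in types $D$, $E$ and $F$ as well?
\end{Rem}

\end{document}
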